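\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}

\title{Large Solitary Waves on Viscous Fluid Conduits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-fluid Stokes free boundary problem for a column of buoyant fluid that rises through a much more viscous one. Solitary waves on such columns have been observed since 1986, and they are described by the formally derived conduit equation. We prove that every solitary wave of that equation, however large, persists as an exact solution of the free boundary problem. The interfaces differ by $O(\mu\log R+\mu^{-1}R^{-4})$, where $\mu$ is the viscosity ratio and $R$ is the radius of the container. This justifies the speed--amplitude law of Olson and Christensen. We also show that the waves are exponentially localized and transport a trapped body of fluid, whose volume we compute, and we construct large periodic waves. The proof combines a long wave scaling with a change of variables built from the unknown stream function.
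\end{abstract}

\maketitle

\section{Introduction}

\subsection{Viscous fluid conduits}
A light liquid that is injected steadily at the bottom of a tank of heavier and much more viscous liquid rises in a narrow column, called a conduit. A pulse in the injection rate produces a bulge that travels up the conduit without changing its shape. These solitary waves were reported by Scott, Stevenson and Whitehead \cite{SSW} and by Olson and Christensen \cite{OC}, in connection with the ascent of magma. Whitehead and Helfrich \cite{WH,HW} found that the waves carry recirculating fluid with them, and proposed this as a transport mechanism in the Earth's mantle. Conduits have since been used to study soliton collisions, dispersive shocks and periodic waves in the laboratory \cite{LHE,Maiden,MH}.

The experiments are interpreted through the \emph{conduit equation}
\begin{equation}\label{conduit}
A_T+Q_Z=0,\qquad \frac{Q}{A^2}-\Big(\frac{Q_Z}{A}\Big)_Z=1
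\end{equation}
for the cross-sectional area $A$ and the flux $Q$. Eliminating $Q$ gives its usual form $A_t+(A^2)_z-(A^2(A^{-1}A_t)_z)_z=0$, with $(z,t)$ in place of $(Z,T)$.

\subsection{Mathematical motivation}
There is a rigorous stability theory for waves of \eqref{conduit} and of related magma equations; see \cite{SW,JP}. The link between \eqref{conduit} and the fluid equations has remained formal. The arguments of \cite{SSW,OC} are physical. Lowman and Hoefer \cite{LH} gave a systematic multiple scales derivation, and predicted that the model is valid at arbitrarily large amplitude if the viscosity ratio $\mu$ is small enough. They also pointed out that their expansion of the outer flow is not uniform in the radial direction. Mao and Hoefer \cite{MH} solved the \emph{linearized} two-fluid problem. For a container of radius comparable to $\mu^{-1/2}$ they recovered the dispersion relation of \eqref{conduit}, with a correction of order $\mu\log(1/\mu)$.

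This leaves open whether the two-fluid problem has solitary waves at all. To our knowledge, none has been constructed, even at small amplitude. We construct them here at every amplitude.

\subsection{The model}
Two incompressible fluids without inertia or surface tension fill the vertical cylinder $r<R$. The flow is axisymmetric and has no swirl. The light fluid occupies the \emph{core} $r^2<\mathsf A(z,t)$. Put $m=\mu$ in the core and $m=1$ outside it. The velocity $u$ and the modified pressure $p$ satisfy
\begin{equation}\label{stokes}
\begin{cases}
-\nabla\cdot(2m\,e(u))+\nabla p=8\mu\,\mathbf 1_{\rm core}\,e_z,\quad \nabla\cdot u=0 &\text{for } r<R,\\
\mathsf A_t+u_z\mathsf A_z=2ru_r &\text{for } r^2=\mathsf A,\\
u=0 &\text{for } r=R.
\end{cases}
\end{equation}
Here $u_r,u_z$ are the components of $u$ and $e(u)$ is its symmetric gradient. The first line holds in distributions, so that velocity and traction are continuous across the interface. Lengths are measured in units of the undisturbed core radius $R_0$. Velocities are measured in units of $g\,\Delta\rho\,R_0^2/(8\mu_{\rm core})$, as in \cite{LH,MH}.

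We prescribe the total flux $\pi\Phi$ through a cross-section and assume $|\Phi|\le2$. This covers a closed container, where $\Phi=0$. It also covers the setting of \cite{MH}, where the outer fluid has no net flux and $\Phi$ is close to $1$. We write $u_0$ for the parallel flow with $\mathsf A\equiv1$ and flux $\pi\Phi$.

\subsection{Main results}
A travelling wave of \eqref{conduit} with speed $c$ and $Q=1+c(A-1)$ solves
\begin{equation}\label{ode}
y''=N_c(y):=c^{-1}(1-e^{-y})\big((c-1)e^{-y}-1\big),\qquad y=\log A .
\end{equation}
For each $c>2$ there is a unique even solitary wave $A_c>1$. Its height $\alpha_c=A_c(0)$ exceeds $c-1$ and obeys the law \cite{OC}
\begin{equation}\label{law}
c=\mathcal C(\alpha_c),\qquad \mathcal C(\alpha):=\frac{2\alpha^2\log\alpha-\alpha^2+1}{(\alpha-1)^2}.
\end{equation}
For $\mu>0$ and $R\ge2$ we introduce the parameters
\[
\ep:=\sqrt{8\mu},\qquad \beta:=\mu\log R+\frac1{\mu R^4}.
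\]

\begin{theorem}\label{main}
Let $I\subset(2,\infty)$ be compact and let $n\ge2$ be an integer. There are $\beta_0,C>0$ with the following property. If $\beta\le\beta_0$, $c\in I$ and $|\Phi|\le2$, then \eqref{stokes} has a classical travelling wave solution with speed $c$, flux $\pi\Phi$ and interface $\mathsf A=A(\ep(z-ct))$, where $A$ is even. It has the following properties.
\begin{enumerate}
\item[\bf(i)] $\norm{A-A_c}_{H^n(\R)}\le C\beta$ and $|c-\mathcal C(\max A)|\le C\beta$.
\item[\bf(ii)] $\mathsf A-1$ and $u-u_0$ decay exponentially as $|z-ct|\to\infty$, uniformly over the cross-section. The rate may depend on $\mu$ and $R$.
\item[\bf(iii)] The core contains a bounded open set that is invariant under the flow in the frame of the wave. Its volume is $\pi\ep^{-1}\big(v(c)+O(\beta^{1/3})\big)$, where
\[
v(c):=\int_\R\frac{A_c\,(cA_c-2c+2)_+}{cA_c-c+1}\,dZ>0 .
\]
\end{enumerate}
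\end{theorem}

Since $\alpha_c>c-1$, the waves can be arbitrarily tall. For $R\sim\mu^{-1/2}$ we have $\beta\sim\mu\log(1/\mu)$. The error in (i) then has the same order as the linear correction found in \cite{MH}.

For $c>2$ and $c-1<\alpha<\alpha_c$, let $A_{c,\alpha}$ be the even solution of \eqref{ode} with $A_{c,\alpha}(0)=\alpha$. It is periodic, and we denote its least period by $L(\alpha)$.

\begin{theorem}\label{periodic}
Fix $c>2$ and $n\ge2$. For each $\alpha$ outside a discrete subset of $(c-1,\alpha_c)$ there are $\beta_0,C>0$ with the following property. If $\beta\le\beta_0$ and $|\Phi|\le2$, then \eqref{stokes} has a classical travelling wave with flux $\pi\Phi$ and $\mathsf A=A(\ep(z-ct))$, where $A$ is even and $L(\alpha)$-periodic and
\[
\norm{A-A_{c,\alpha}}_{H^n(0,L(\alpha))}\le C\beta .
\]
\end{theorem}

\subsection{Viscous surface waves}
Travelling waves on a viscous layer were constructed by Leoni and Tice \cite{LT} in the presence of a travelling force or surface stress; see \cite{BN} for large periodic waves of this kind. The closest rigorous work to ours is that of Stevenson and Tice \cite{ST}. They construct bores driven by gravity alone in a single shallow layer on an incline, by perturbing from heteroclinic orbits of a shallow water system.

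In \eqref{stokes} the dispersion comes from the outer fluid, which does not occupy a thin domain. The radius $R$ may be much smaller or much larger than the wavelength $\ep^{-1}$. The estimates must also be uniform as the viscosity ratio degenerates.

\subsection{Relation to other long wave constructions}
We follow the outline of Friesecke and Pego \cite{FP}: prove that a rescaled solution operator converges in norm, invert the linearized limit equation, and apply a quantitative contraction argument. Faver, Hupkes, Merks and van der Voort \cite{FHMV} carry this out for a system whose auxiliary components must first be eliminated. In both papers the waves are small and the solution operator is a Fourier multiplier.

Here the waves are large, and the solution operator is that of a Stokes problem with an unknown interface. Three observations replace the Fourier analysis. First, we flatten the interface using the unknown stream function itself. This is a variant of the von Mises transformation, continued into the core by a Hestenes reflection. It loses no derivatives, and only vertical regularity is needed. Second, in the norm defined by the dissipation, the flattened problem is a regular perturbation of one whose coefficients depend on the area but not on its derivatives. Third, a duality argument of Aubin--Nitsche type gives the norm convergence. We never have to resolve the outer flow.

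\subsection{Discussion}
Both terms in $\beta$ already appear in the straight conduit; see \eqref{base}. The term $\mu\log R$ is the velocity at which the core drags the outer fluid along, and it reflects the Stokes paradox. The term $\mu^{-1}R^{-4}$ is the pressure gradient that drives the return flow in a closed container.

Our results concern travelling waves. We do not prove that they are stable, and we do not justify \eqref{conduit} for general initial data. We also do not track $\beta_0$ as $c\to2$ or $c\to\infty$. The proof uses the reversibility of Stokes flow, which inertia would destroy.

\subsection{Notation}
We put $k:=n+2\ge4$, $S:=R^2$ and
\[
\delta:=\ep\sqrt{\log S}+\frac1{\ep S}.
\]
Then $\delta^2$ is comparable to $\beta$, and
\begin{equation}\label{small}
\ep\le\delta,\qquad S^{-1}\le\delta^2 .
\end{equation}
We always assume that $\delta$ is sufficiently small. Constants in $\lesssim$ and $O(\cdot)$ depend only on $I$ and $n$, unless we say otherwise.

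We write $H^j=H^j(\R)$, and $\HH^j=\R\oplus H^j$ for the functions that differ from a constant by an element of $H^j$. The space $\HH^k$ is a Banach algebra, and it acts by multiplication on $H^j$ and $\HH^j$ for $0\le j\le k$. We abbreviate $L^p((0,S);H^j)$ to $L^pH^j$, and likewise for $\HH^j$. A subscript $e$ indicates invariance under $Z\mapsto-Z$.

\section{The Travelling Wave Problem}

\subsection{Rewriting the problem \eqref{stokes}}
Put $s=r^2$. We write $u_r=-\psi_z/(2r)$ and $u_z=\psi_s$, where $\psi=0$ on the axis. At $s=S$ we require $\psi=\Phi$ and $\psi_s=0$. A direct calculation gives
\[
2|e(u)|^2=3\psi_{sz}^2+\Big(\psi_{sz}-\frac{\psi_z}{s}\Big)^2+\Big(2\sqrt s\,\psi_{ss}-\frac{\psi_{zz}}{2\sqrt s}\Big)^2 .
\]
We make the travelling wave Ansatz $\psi=\psi(s,Z)$, $\mathsf A=A(Z)$, with $Z=\ep(z-ct)$. Then $2m|e(u)|^2=\ep^2|\Eb\psi|^2$, where
\[
\Eb\psi:=\sqrt m\,\Big(\sqrt3\,\psi_{sZ},\ \psi_{sZ}-\frac{\psi_Z}{s},\ \frac{2\sqrt s}{\ep}\psi_{ss}-\frac{\ep}{2\sqrt s}\psi_{ZZ}\Big).
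\]
Since $8\mu=\ep^2$, the weak form of the first line of \eqref{stokes} is
\begin{equation}\label{weak}
\iint\Eb\psi\cdot\Eb\phi\,ds\,dZ=\int\phi(A(Z),Z)\,dZ .
\end{equation}
Here $\phi$ ranges over the stream functions of compactly supported, solenoidal, axisymmetric fields without swirl. These test fields suffice, because any solenoidal test field can be averaged over the rotations and reflections that fix the axis. The pressure is then recovered from de Rham's theorem.

The second line of \eqref{stokes} says that $\psi(A(Z),Z)-cA(Z)$ is constant.

\subsection{The straight conduit}
The stream function $\psi_0(s)$ of $u_0$ is determined by $\psi_0(0)=\psi_0'(S)=0$ and
\begin{equation}\label{base}
\psi_0''=\begin{cases}-2(1-\lambda),&s<1,\\ 2\mu(\lambda-s^{-1}),&s>1,\end{cases}
\qquad \lambda:=\frac{1-\Phi+2\mu(S-1)}{1+\mu(S^2-1)};
\end{equation}
compare \cite[\S2.1]{MH}. Indeed, $4m\ep^{-2}s\psi_0''=\lambda s-\min(s,1)$, which gives \eqref{weak} with $A=1$ after integration by parts. The choice of $\lambda$ gives $\psi_0(S)=-\int_0^Ss\psi_0''\,ds=\Phi$. Since $|\lambda|\lesssim(\ep S)^{-2}+S^{-1}$, we have
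\begin{equation}\label{base-est}
|\lambda|+\sup_{[1,S]}|\psi_0'|\lesssim\delta^2,\qquad \ep^{-1}\norm{\sqrt s\,\psi_0''}_{L^2(1,S)}\lesssim\delta .
\end{equation}
We impose the kinematic condition in the form
\begin{equation}\label{kin}
\psi(A(Z),Z)=\psi_0(1)+c(A(Z)-1).
\end{equation}

\subsection{Flattening the interface}
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Our only unknown will be a function $\eta(\sigma,Z)$ on $(0,S)\times\R$, with $\eta=0$ at $\sigma=0$ and $\eta=\eta_\sigma=0$ at $\sigma=S$. Put
\begin{equation}\label{h}
h(\sigma,Z):=\frac1c\begin{cases}\eta(\sigma,Z),&\sigma\ge1,\\ \chi(\sigma)\big[3\eta(2-\sigma,Z)-2\eta(3-2\sigma,Z)\big],&\sigma\le1.\end{cases}
\end{equation}
Both $h$ and $h_\sigma$ match at $\sigma=1$. Provided that $1+h_\sigma>0$, the map $\sigma\mapsto s=\sigma+h$ is a bijection of $[0,S]$, and we define
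\begin{equation}\label{recover}
\psi(\sigma+h,Z):=\psi_0(\sigma)+\eta(\sigma,Z),\qquad A:=1+c^{-1}\tr\eta,\qquad \tr\eta:=\eta(1,\cdot).
\end{equation}
The interface corresponds to $\sigma=1$. The wall conditions and \eqref{kin} hold automatically.

It remains to transform \eqref{weak}. In the new variables $m=\ep^2/8$ for $\sigma<1$ and $m=1$ for $\sigma>1$. Let $d=1$ for $\sigma<1$ and $d=\delta$ for $\sigma>1$, and define
\[
\Db\phi=(D_1\phi,\dots,D_4\phi):=\sqrt m\,\Big(\phi_{\sigma Z},\ \frac{\phi_Z}{\sigma},\ \frac{\sqrt\sigma}{\ep}\phi_{\sigma\sigma},\ \frac{\ep}{\sqrt\sigma}\phi_{ZZ}\Big),
\qquad D_0\phi:=\mathbf 1_{\sigma>1/2}\,\frac{\phi_\sigma}{d}.
\]
The change of variables enters through the \emph{linear} function of $\eta$
\begin{equation}\label{ell}
\ell(\eta):=\Big(\frac h\sigma,\ h_\sigma,\ \frac{\ep h_Z}{\sqrt\sigma},\ d\,\Db h\Big).
\end{equation}
For any such tuple $\ell=(\ell_1,\dots,\ell_4)$ we set $\rho=1+\ell_1$, $J=1+\ell_2$, $\tau=\ell_3/J$ and
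\begin{align}
\Lambda x&:=\big(\sqrt3\,x_1,\ x_1-x_2,\ 2x_3-\tfrac12x_4\big),\notag\\
Mx&:=\big(J^{-1}(x_1-\tau x_3),\ \rho^{-1}x_2,\ \rho^{1/2}J^{-2}x_3,\ \rho^{-1/2}(x_4-2\tau x_1+\tau^2x_3)\big),\notag\\
\E[\ell]\phi&:=J^{1/2}\Lambda M\big(\Db\phi-J^{-1}(D_0\phi)\,\ell_4\big).\label{E}
\end{align}
If $\phi(\sigma,Z)=\hat\phi(\sigma+h,Z)$, then $W:=\hat\phi_s=\phi_\sigma/J$, and the chain rule gives
\begin{gather*}
\phi_Z-Wh_Z=\hat\phi_Z,\qquad \phi_{\sigma\sigma}-Wh_{\sigma\sigma}=J^2\hat\phi_{ss},\qquad \phi_{\sigma Z}-Wh_{\sigma Z}=J(\hat\phi_{sZ}+h_Z\hat\phi_{ss}),\\
\phi_{ZZ}-Wh_{ZZ}=\hat\phi_{ZZ}+2h_Z\hat\phi_{sZ}+h_Z^2\hat\phi_{ss}.
\end{gather*}
Solving for the derivatives of $\hat\phi$, we find $J^{1/2}\Eb\hat\phi=\E[\ell(\eta)]\phi$. Since $ds=J\,d\sigma$, the problem \eqref{weak} becomes
\begin{equation}\label{F}
F(\eta):=\mathcal G(\ell(\eta),\eta)=0,
\end{equation}
where
\begin{equation}\label{Gcal}
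\langle\mathcal G(\ell,\eta),\phi\rangle:=\iint\E[\ell](\psi_0+\eta)\cdot\E[\ell]\phi\,d\sigma\,dZ-\int\tr\phi\,dZ .
\end{equation}
Note that $F(0)=0$.

\section{The Long Wave Problem}

\subsection{The function spaces}
Let $V$ be the space of stream functions of solenoidal, axisymmetric, swirl-free $H^1_0$ fields on the cylinder, with the variables renamed $(\sigma,Z)$. Its elements satisfy $\phi=0$ at $\sigma=0$ and $\phi=\phi_\sigma=0$ at $\sigma=S$. We give $V$ the norm $\norm{\Db\phi}_{L^2}$. For fixed $\ep$ and $S$ this is equivalent to the $H^1$ norm of the field.

Let $V^j$ and $Y^j$ consist of the elements of $V$ and of its dual $V^*$ whose first $j$ derivatives in $Z$ lie in the same space. They carry the natural norms, and we write $\norm\phi_j:=\norm{\Db\phi}_{L^2H^j}$.

\begin{lemma}\label{trace}
Let $\phi\in V^j$ with $\norm\phi_j\le1$. For $1\le\sigma\le S$ we have
\[
\norm{\phi_\sigma(\sigma)}_{H^j}\le\delta,\qquad \norm{\phi(\sigma)-\phi(1)}_{H^j}\le\delta\sigma,\qquad \norm{\phi_Z(\sigma)}_{H^j}\le\sqrt{2\sigma}.
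\]
For $0<\sigma\le1$ we have $\norm{\phi_\sigma(\sigma)}_{H^j}+\norm{\phi(\sigma)/\sigma}_{H^j}\lesssim(1+|\log\sigma|)^{1/2}$. In particular,
\[
\norm{D_0\phi}_{L^\infty H^j}+\norm{\tr\phi}_{H^{j+1}}\lesssim1 .
\]
\end{lemma}

\begin{proof}
For $\sigma\ge1$ we have $\phi_\sigma(\sigma)=-\int_\sigma^S\ep t^{-1/2}D_3\phi(t)\,dt$. The Cauchy--Schwarz inequality gives the first bound, and integration gives the second. The third follows from
\[
\sigma^{-1}\norm{\phi_Z(\sigma)}_{H^j}^2=\int_\sigma^S\big(\norm{D_2\phi}_{H^j}^2-2\langle D_2\phi,D_1\phi\rangle_{H^j}\big)\,dt .
\]
For $\sigma<1$, integrate $\phi_{\sigma\sigma}=(8/\sigma)^{1/2}D_3\phi$ from $\sigma=1$, and then integrate $\phi_\sigma$ from $\sigma=0$.
\end{proof}

The flow $\psi_0$ does not decay in $Z$, so we need one more notion. Let $f$ be a functional on the elements of $V$ with compact support in $Z$. We say that $f$ has \emph{$j$-size} at most $C$ if
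\[
\langle f,\phi\rangle=\iint\big(\mathbf f\cdot\Db\phi+f_0D_0\phi\big)\,d\sigma\,dZ,\qquad \norm{\mathbf f}_{L^2\HH^j}+\norm{f_0}_{L^1H^j}\le C .
\]
The translates of $f$ converge weakly, as the shift tends to infinity, to a functional $f^\infty$. It is obtained by keeping only the constant part of $\mathbf f$. By Lemma \ref{trace},
\begin{equation}\label{size}
\norm{f-f^\infty}_{Y^j}\lesssim C .
\end{equation}
We write $\tr^*b$ for the functional $\phi\mapsto\int b\,\tr\phi\,dZ$.

\subsection{The reduced operator}
Lemma \ref{trace} shows that $\eta$ is almost independent of $\sigma$ just outside the core. This suggests that we replace $h$ by $\chi a$, where $a:=c^{-1}\tr\eta$, and drop the terms of \eqref{ell} that carry a small factor. We therefore put
\[
\ell^\flat(\eta):=\Big(\frac{\chi a}\sigma,\ \chi'a,\ 0,\ \big(0,0,\sqrt{\sigma/8}\,\chi''a,0\big)\Big),\qquad F^\flat(\eta):=\mathcal G(\ell^\flat(\eta),\eta).
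\]
The operator $\E_a:=\E[\ell^\flat(\eta)]$ is given by
\begin{equation}\label{Ea}
\E_a\phi=\sqrt{mJ}\,\Big(\sqrt3\,\partial_s\phi_Z,\ \partial_s\phi_Z-\frac{\phi_Z}s,\ \frac{2\sqrt s}\ep\partial_s^2\phi-\frac{\ep}{2\sqrt s}\phi_{ZZ}\Big).
\end{equation}
In this formula
\begin{equation}\label{sa}
s=\sigma+\chi a,\qquad J=1+\chi'a,\qquad \partial_s=J^{-1}\partial_\sigma,
\end{equation}
and the $Z$-derivatives are taken at fixed $\sigma$. The coefficients depend on the value $a(Z)$ but on none of its derivatives.

\subsection{The leading order profile}
The function $N_c$ is positive on $(0,\log(c-1))$ and negative beyond that interval. It satisfies $N_c'(0)=(c-2)/c>0$ and $N_c(\infty)=-1/c$. The first integral of \eqref{ode} therefore gives the homoclinic orbit $\log A_c$, the bound $\alpha_c>c-1$ and the law \eqref{law}. The function $A_c-1$ decays exponentially and depends continuously on $c$ in every $H^j$.

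From now on $A_*$ denotes either $A_c$ or the constant $1$. The second choice is needed only for the decay estimate. We put $a_*=A_*-1\ge0$, $y_*=\log A_*$, $Q_*=1+ca_*$ and $\E_*=\E_{a_*}$, and we write $s_*,J_*$ for the quantities \eqref{sa} with $a=a_*$. Define
\[
KP:=\frac P{A_*^2}-\Big(\frac{P'}{A_*}\Big)',\qquad
\Hc:=-\partial_Z^2+N_c'(y_*)=-\partial_Z^2+\frac1{A_*}-\frac{2Q_*}{cA_*^2}.
\]
Equation \eqref{ode} says that $KQ_*=1$.

\begin{lemma}\label{odelemma}
For $0\le j\le k$, the operators $K\colon H^{j+2}\to H^j$ and $\Hc\colon H^{j+2}_e\to H^j_e$ are invertible, with bounds that are uniform for $c\in I$.
\end{lemma}

\begin{proof}
The operator $K$ is coercive. The operator $\Hc$ is a compact perturbation of the invertible operator $-\partial_Z^2+(c-2)/c$, and equals it if $A_*=1$. If $A_*=A_c$, then the Wronskian shows that its kernel is spanned by $y_*'$, which is odd. Uniformity follows from continuity in $c$.
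\end{proof}

We expect Poiseuille flow inside the core and the radial flow of a line source outside it. Let $\kappa(\sigma)=\kappa_0(\sigma/S)$, where $\kappa_0$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes near $1$. With $s=\sigma+\chi a$, put
\[
g(\sigma,a):=\begin{cases}\dfrac{2s}{1+a}-\dfrac{s^2}{(1+a)^2},&\sigma\le1,\\[2mm] \kappa(\sigma),&\sigma\ge1,\end{cases}
\qquad \Psi[P]:=P(Z)\,g(\sigma,a_*(Z)).
\]
On both sides of $\sigma=1$ we have $g=1$ and $g_\sigma=0$. Our approximate solution is
\[
\eta_*:=\Psi[Q_*]-g(\cdot,0).
\]
It satisfies $\tr\eta_*=ca_*$ and
\[
\psi_*:=\psi_0+\eta_*=\Psi[Q_*]+\psi_1,\qquad \psi_1:=\psi_0-g(\cdot,0).
\]

\begin{lemma}\label{ansatz}
Let $j\in\{0,k\}$ and $\norm P_{\HH^{j+2}}\le1$, and write $\Psi=\Psi[P]$.
\begin{enumerate}
\item[\bf(i)] $\norm{\Db\Psi}_{L^2\HH^j}+\norm{D_0\Psi}_{L^\infty\HH^j}\lesssim1$. In particular $\norm{\eta_*}_k\lesssim1$.
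\item[\bf(ii)] The following are $O(\delta)$ in $L^2\HH^j$: the functions $D_1\Psi$, $D_2\Psi$, $D_4\Psi$ on $\sigma<1$, and the functions $D_1\Psi$, $D_2\Psi-P'/\sigma$, $D_3\Psi$, $D_4\Psi$ on $\sigma>1$.
\item[\bf(iii)] $\norm{\Db\psi_1}_{L^2(0,S)}+\norm{D_0\psi_1}_{L^\infty}\lesssim\delta$, and $|\psi_1|\lesssim\delta^2\sigma$ for $\sigma<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma<1$ the function $g$ is smooth and vanishes at $\sigma=0$, and each of $D_1,D_2,D_4$ carries at least one factor $\ep$. For $\sigma>1$ the four functions in (ii) are
\[
P'\kappa',\qquad P'(\kappa-1)/\sigma,\qquad \ep^{-1}\sqrt\sigma\,P\kappa'',\qquad \ep P''\kappa/\sqrt\sigma .
\]
Their norms are of order $S^{-1/2}$, $S^{-1/2}$, $(\ep S)^{-1}$ and $\ep\sqrt{\log S}$. Together with \eqref{small}, this proves (ii) and (i). Part (iii) follows from \eqref{base-est}, the same bounds on $\kappa$, and the identity $\psi_1=\psi_0'(1)\sigma-\lambda(2\sigma-\sigma^2)$ for $\sigma<1$.
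\end{proof}

Define the leading order strain
\[
\Gb[P;A]:=\big(0,\,0,\,-\sqrt{2s}\,P/A^2\big)\ \text{ for } s<A,\qquad \Gb[P;A]:=\big(0,\,-P'/s,\,0\big)\ \text{ for } s>A .
\]
With $\Gb$ evaluated at $s=s_*$, formula \eqref{Ea} and Lemma \ref{ansatz} give
\begin{equation}\label{strain}
\norm{\E_*\Psi[P]-J_*^{1/2}\Gb[P;A_*]}_{L^2\HH^j}\lesssim\delta\norm P_{\HH^{j+2}},\qquad j\in\{0,k\}.
\end{equation}

The next two results make the long wave reduction precise. We prove them in Appendices \ref{appA} and \ref{appB}.

\begin{proposition}\label{reduce}
There is $r_0>0$, depending only on $I$ and $n$, such that $F$ and $F^\flat$ are smooth maps from the ball $\norm{\eta-\eta_*}_k<r_0$ in $V^k$ to $Y^k$. They preserve evenness, and on this ball
\[
\norm{F''(\eta)}\lesssim1,\qquad \norm{F(\eta)-F^\flat(\eta)}_{Y^k}+\norm{F'(\eta)-(F^\flat)'(\eta)}\lesssim\delta .
\]
Moreover, $\ell(\eta)-\ell^\flat(\eta_*)=O(\delta+\norm{\eta-\eta_*}_k)$ in $(L^\infty H^k)^3\times(L^2H^k)^4$, and $J,\rho\ge\frac12$.
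\end{proposition}

\begin{proposition}\label{residual}
We have $\norm{F^\flat(\eta_*)}_{Y^k}\lesssim\delta$.
\end{proposition}

\section{Analysis of the Long Wave Problem}

\subsection{The fixed point problem}
The main step is the following uniform bound, which we prove in Appendix \ref{appC}.

\begin{proposition}\label{invert}
The operator $\Lc:=(F^\flat)'(\eta_*)\colon V^k_e\to Y^k_e$ is invertible, and $\norm{\Lc^{-1}}\lesssim1$.
\end{proposition}

\begin{theorem}\label{fixed}
There is $r_1>0$, depending only on $I$ and $n$, such that \eqref{F} has exactly one solution $\eta\in V^k_e$ with $\norm{\eta-\eta_*}_k\le r_1$. It satisfies $\norm{\eta-\eta_*}_k\lesssim\delta$.
\end{theorem}

\begin{proof}
Consider the map $\xi\mapsto\xi-\Lc^{-1}F(\eta_*+\xi)$ on $V^k_e$. By Propositions \ref{reduce}, \ref{residual} and \ref{invert}, its value at $0$ is $O(\delta)$ and its derivative is $O(\delta+\norm\xi_k)$. For small $r_1$ and $\delta$ it maps the closed ball of radius $r_1$ to itself, with Lipschitz constant at most $\frac12$.
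\end{proof}

Take $A_*=A_c$ and define $(\psi,A)$ by \eqref{recover}. Lemma \ref{trace} gives
\begin{equation}\label{first}
\norm{A-A_*}_{H^{k+1}}\lesssim\delta .
\end{equation}
The flattening map is a $C^1$ diffeomorphism of class $H^2_{\rm loc}$, and it is the identity for $\sigma<\frac12$. Away from the axis, $\psi_0+\eta$ is also in $C^1\cap H^2_{\rm loc}$. The chain rule used in \S2.3 is therefore valid. Hence $u\in H^1_{\rm loc}$, and \eqref{weak} and \eqref{kin} hold.

Since $A\in C^4$, standard regularity for the Stokes transmission problem (see \cite{ADN}) shows that $u\in C^2$ and $p\in C^1$ up to the boundary in each phase. We thus have a classical solution of \eqref{stokes}, with a locally Lipschitz velocity. We now prove the three parts of Theorem \ref{main}.

\subsection{The error in the interface}\label{sharp}
We improve \eqref{first} from $\delta$ to $\delta^2$. Let $Q$ and $W$ be the values of $\psi$ and $\psi_s$ on the interface. We have $\partial_\sigma\eta_*=0$ at $\sigma=1$. So \eqref{base-est}, together with Lemma \ref{trace} applied to $\eta-\eta_*$, gives
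\begin{equation}\label{W}
\norm W_{\HH^k}\lesssim\delta^2 .
\end{equation}
In this subsection we compute in the variables $(s,Z)$, and we measure functions after substituting $s=\sigma+h$. By Theorem \ref{fixed}, Proposition \ref{reduce}, Lemma \ref{ansatz}(iii) and \eqref{strain},
\[
\Eb\psi=\Gb[Q;A]+\mathbf e,\qquad \norm{\mathbf e}_{L^2\HH^k}\lesssim\delta .
\]

For $P\in C_c^\infty(\R)$, test \eqref{weak} with $\phi=P\cdot(2s/A-s^2/A^2)$ for $s<A$ and $\phi=P\kappa(s)$ for $s>A$. This is admissible because $A<S/2$. The calculation in Lemma \ref{ansatz} gives
\[
\Eb\phi=\Gb[P;A]+\mathbf r,\qquad \mathbf r=\mathbf r_0P+\mathbf r_1P'+\mathbf r_2P'',\qquad \norm{\mathbf r_i}_{L^2\HH^{k-1}}\lesssim\delta .
\]
We split $\Eb\psi\cdot\Eb\phi=\Gb[P;A]\cdot\Eb\psi+\mathbf r\cdot\Gb[Q;A]+\mathbf r\cdot\mathbf e$. Using $\int_0^As\psi_{ss}\,ds=AW-Q$ and $\psi_{sZ}-\psi_Z/s=s\,\partial_s(\psi_Z/s)$, we obtain
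\begin{align*}
\int_0^S\Gb[P;A]\cdot\Eb\psi\,ds&=\frac{P(Q-AW)}{A^2}+\frac{P'(Q'-A'W)}{A}+\frac{\ep^2P}{4A^2}\int_0^A\psi_{ZZ}\,ds,\\
\int_0^S\mathbf r\cdot\Gb[Q;A]\,ds&=\frac{P'Q'}S+\frac{\ep^2Q}{4A^2}\int_0^A\phi_{ZZ}\,ds .
\end{align*}
By Lemma \ref{trace}, the function
\[
\int_0^A\psi_{ZZ}\,ds=\Big(\int_0^A\psi\,ds\Big)''-(A'Q)'-A'(Q'-A'W)
\]
is $O(1)$ in $\HH^{k-2}$. In view of \eqref{small} and \eqref{W}, equation \eqref{weak} now reads
\[
\int\Big(\frac{QP}{A^2}+\frac{Q'P'}A-P\Big)dZ=\int(b_0P+b_1P'+b_2P'')\,dZ,\qquad \norm{b_i}_{\HH^{k-2}}\lesssim\delta^2,
\]
where the $b_i$ do not depend on $P$.

By \eqref{kin}, $Q$ differs from $1+c(A-1)$ by a constant of size $O(\delta^2)$. Hence $y=\log A$ satisfies $\norm{N_c(y)-y''}_{H^{k-4}}\lesssim\delta^2$. Taylor's theorem and \eqref{first} give $\norm{\Hc(y-y_*)}_{H^{k-4}}\lesssim\delta^2$. Since $y-y_*$ is even, Lemma \ref{odelemma} yields $\norm{A-A_*}_{H^{k-2}}\lesssim\delta^2$. Together with \eqref{law}, this proves Theorem \ref{main}(i).

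\subsection{Exponential decay}
We use a Saint-Venant argument, in the style of \cite{Toupin}. Constants in this subsection may depend on $\ep$ and $S$. Propositions \ref{reduce} and \ref{invert} with $A_*=1$, where $\eta_*=0$, show that
\begin{equation}\label{atzero}
\norm\xi_k\le C\norm{F(\xi)}_{Y^k}\qquad\text{for all small }\xi\in V^k_e .
\end{equation}
Put $E(t):=\sum_{i\le k}\iint_{|Z|>t}|\partial_Z^i\Db\eta|^2$. If $\theta(Z)$ is a smooth cutoff, then
\[
\norm{\theta\eta}_k^2\le C\sum_{i\le k}\iint_{Z\in\operatorname{supp}\theta}|\partial_Z^i\Db\eta|^2 .
\]
Indeed, for each $Z$ the $L^2(0,S)$ norms of $\eta_\sigma$ and $\eta/\sigma$ are controlled by that of $D_3\eta$. For the same reason, and by duality, cutoffs act boundedly on $Y^k$.

Let $\theta_t$ be an even cutoff that vanishes for $|Z|\le t$ and equals $1$ for $|Z|\ge t+1$. The map $F$ is local in $Z$, and $F(0)=F(\eta)=0$. So for large $t$ the functional $F(\theta_t\eta)$ is supported in $t\le|Z|\le t+1$. Choose cutoffs $\theta,\tilde\theta$ supported in $t-1<|Z|<t+2$, with $\theta=1$ near that set and $\tilde\theta=1$ near $\operatorname{supp}\theta$. Then $F(\theta_t\eta)=\theta F(\tilde\theta\theta_t\eta)$. Since $\theta_t\eta\to0$ in $V^k$, the bound \eqref{atzero} gives
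\[
E(t+2)\le C\norm{\theta_t\eta}_k^2\le C'\big(E(t-1)-E(t+2)\big)
\]
for large $t$. Hence $E$ decays exponentially.

By Lemma \ref{trace}, so do $\eta$, $h$ and their first derivatives, uniformly for $\sigma\ge\frac14$. As $\psi_0'$ is Lipschitz, the same holds for $A-1$ and for $u-u_0$ in this region. For $r^2<\frac12$ the difference $u-u_0$ solves the homogeneous Stokes equations. Interior estimates turn its $H^1$ decay into uniform decay for $r^2\le\frac14$. This proves Theorem \ref{main}(ii).

\subsection{The trapped fluid}
In the frame of the wave, $\Theta:=\psi-cs$ is constant along particle paths. The set $\Omega:=\{s<A,\ \Theta>0\}$ is therefore open and invariant. It is bounded, because $\Theta/s$ is the mean of $u_z-c$ over a disk, and $u_z$ tends uniformly to $\psi_0'\le2+O(\delta^2)<c$ as $|Z|\to\infty$.

To find its volume, we compare $\Theta$ with $\Theta_*:=\Psi[Q_*]-cs_*$ on $(0,1)\times\R$. We have
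\[
\frac{\Theta-\Theta_*}\sigma=\frac{\psi_1}\sigma+\frac{\eta-\eta_*}\sigma-c\,\frac{h-\chi a_*}\sigma .
\]
The first term is $O(\delta^2)$ uniformly. The other two are $O(\delta)$ in $L^2$, by Lemma \ref{trace} and Proposition \ref{reduce}. Furthermore,
\[
\frac{\Theta_*}\sigma=\frac{s_*}\sigma\Big(\frac{2Q_*}{A_*}-c-\frac{Q_*s_*}{A_*^2}\Big),\qquad \frac{s_*}\sigma\ge1 .
\]
The bracket is below $-(c-2)/2$ for large $|Z|$, and its $\sigma$-derivative is bounded above by a negative constant. So $\{|\Theta_*/\sigma|\le t\}$ has measure $O(t)$ for small $t$.

Take $t=\delta^{2/3}$. By Chebyshev's inequality, the sets $\{\Theta>0\}$ and $\{\Theta_*>0\}$ differ by a set of measure $O(t+\delta^2t^{-2})=O(\delta^{2/3})$. The volume element is $\pi\ep^{-1}J\,d\sigma\,dZ$, and $J=J_*+O(\delta)$. Finally, $\Theta_*>0$ exactly when $0<s_*<A_*(2Q_*-cA_*)/Q_*$, so that $\iint_{\Theta_*>0}J_*\,d\sigma\,dZ=v(c)$. This is positive because $\alpha_c>c-1>2(c-1)/c$. The proof of Theorem \ref{main} is complete.

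\subsection{Periodic waves}
We now prove Theorem \ref{periodic}. The orbit $y_*=\log A_{c,\alpha}$ lies inside the homoclinic loop of \eqref{ode}, so $a_*>0$. The period $L(\alpha)$ is real analytic and tends to infinity as $\alpha\to\alpha_c$. The zeros of $L'$ therefore form a discrete subset of $(c-1,\alpha_c)$.

Every even solution of $\Hc w=0$ is a multiple of $w=\partial_\alpha y_*$. Differentiating $y_*'(L(\alpha))=0$ in $\alpha$ gives $w'(L)=-L'(\alpha)N_c(\log\alpha)$, whereas $w'(0)=0$. If $L'(\alpha)\ne0$, then $w$ is not $L$-periodic. In that case Lemma \ref{odelemma} holds on $\R/L\mathbb Z$.

Now replace $\R$ by $\R/L\mathbb Z$, and both $H^j$ and $\HH^j$ by the periodic Sobolev space. Let $V$ consist of the stream functions of periodic fields with zero flux. A functional of bounded $j$-size then lies in $Y^j$ itself, so no subtraction is needed in \eqref{size}. The proofs of Theorem \ref{fixed} and \S\ref{sharp} use only the following facts about the profile: it is smooth and even, $a_*\ge0$, $KQ_*=1$, and Lemma \ref{odelemma} holds. They apply unchanged, with Fourier series in Lemma \ref{korn} and with constants that depend on $c$, $\alpha$ and $n$. We recover \eqref{weak} for compactly supported test functions by summing their translates. \qed

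\appendix

\section{The Proof of Proposition \ref{reduce}}\label{appA}

\subsection{Estimates on $\ell$ and $\ell^\flat$}
Let $\mathcal P$ be the space of tuples in $(L^\infty H^k)^3\times(L^2H^k)^4$ that vanish for $\sigma<\frac12$. We claim that the linear maps $\ell$ and $\ell^\flat$ satisfy
\begin{equation}\label{ell-est}
\norm{\ell^\flat(\eta)}_{\mathcal P}\lesssim\norm\eta_k,\qquad \norm{\ell(\eta)-\ell^\flat(\eta)}_{\mathcal P}\lesssim\delta\norm\eta_k .
\end{equation}
Let $\norm\eta_k=1$. The first bound follows from $\norm a_{H^{k+1}}\lesssim1$. For $\sigma>1$ we have
\[
c\big(\ell(\eta)-\ell^\flat(\eta)\big)=\Big(\frac{\eta-\tr\eta}\sigma,\ \eta_\sigma,\ \frac{\ep\eta_Z}{\sqrt\sigma},\ \delta\Db\eta\Big),
\]
which is $O(\delta)$ by Lemma \ref{trace}.

For $\frac12<\sigma<1$, write $h=\chi(a+b)$ with $cb=3\eta(2-\sigma)-2\eta(3-2\sigma)-\eta(1)$. Only the values of $\eta$ on $1\le\sigma\le2$ enter. Lemma \ref{trace} and the definition of the norm give
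\begin{align*}
&b,\ b_\sigma=O(\delta),\quad (a+b)_Z=O(1) &&\text{in }L^\infty H^k,\\
&b_{\sigma\sigma}=O(\ep),\quad b_{\sigma Z}=O(1),\quad (a+b)_{ZZ}=O(\ep^{-1})&&\text{in }L^2H^k .
\end{align*}
The first line handles the first three entries of $\ell-\ell^\flat$. Since $\sqrt m=\ep/\sqrt8$ in this region, we also obtain
\[
D_1h,\ D_2h,\ D_4h=O(\ep),\qquad D_3h=\sqrt{\sigma/8}\,\chi''a+O(\delta).
\]
This proves \eqref{ell-est}.

\subsection{Estimates on $\mathcal G$}
By \eqref{E}, $\E[\ell]\phi=\mathbf M(\ell)\Db\phi+\mathbf m(\ell)D_0\phi$, where $\mathbf M=J^{1/2}\Lambda M$ and $\mathbf m=-J^{-1}\mathbf M\ell_4$. The entries of $\mathbf M$ are polynomials in $J^{\pm1/2}$, $\rho^{\pm1/2}$ and $\ell_3$, with absolute coefficients.

At $\ell^\flat(\eta_*)$ we have $J,\rho\ge1$. Hence $J,\rho\ge\frac12$ on a ball $\mathcal U\subset\mathcal P$ of fixed radius about this point. By the algebra and composition estimates in $\HH^k$, the maps $\mathbf M\colon\mathcal U\to L^\infty\HH^k$ and $\mathbf m\colon\mathcal U\to L^2H^k$ are smooth. Their derivatives of each order are bounded independently of $\ep$ and $S$.

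For bounded $\eta\in V^k$, Lemmas \ref{trace} and \ref{ansatz} show that $\mathbf f:=\E[\ell](\psi_0+\eta)$ is bounded in $L^2\HH^k$. The first term of \eqref{Gcal} is
\[
\iint\big(\mathbf M^{\mathsf T}\mathbf f\cdot\Db\phi+(\mathbf m\cdot\mathbf f)D_0\phi\big)\,d\sigma\,dZ ,
\]
so it has bounded $k$-size. Its limit at infinity is its value at $(\ell,\eta)=(0,0)$, which is $\tr^*1$. By \eqref{size}, $\mathcal G$ takes values in $Y^k$. It is built from $\mathbf M$, $\mathbf m$ and $\psi_0+\eta$ by bounded multilinear operations. It is therefore smooth, with uniformly bounded derivatives of each order.

For small $r_0$ and $\delta$, the estimates \eqref{ell-est} place $\ell(\eta)$ and $\ell^\flat(\eta)$ in $\mathcal U$. The bounds in the proposition follow from \eqref{ell-est}, the chain rule and the mean value theorem.

Finally, the reflection $Z\mapsto-Z$ reverses the signs of $D_1$, $D_2$ and $\tau$, and hence of the first two components of \eqref{E}. It leaves \eqref{Gcal} invariant, so evenness is preserved. \qed

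\section{The Proof of Proposition \ref{residual}}\label{appB}

Define the symmetric operator $\A$ by $\langle\A\xi,\phi\rangle:=\iint\E_*\xi\cdot\E_*\phi\,d\sigma\,dZ$.

\begin{lemma}\label{consistent}
For $j\in\{0,k\}$, the functional $\A\Psi[P]-\tr^*KP$ has $j$-size $O(\delta\norm P_{\HH^{j+2}})$.
\end{lemma}

\begin{proof}
By \eqref{strain} we may replace $\E_*\Psi[P]$ by $J_*^{1/2}\Gb[P;A_*]$. We omit the stars and fix $Z$. Since $J=1$ at $\sigma=1$, we have
\[
\int_0^1s\,(\partial_s^2\phi)\,J\,d\sigma=A\phi_\sigma(1)-\phi(1),\qquad \int_1^S\frac1s\Big(\phi_{\sigma Z}-\frac{\phi_Z}s\Big)d\sigma=-\frac{\phi_Z(1)}A .
\]
Formula \eqref{Ea} therefore gives
\[
\int_0^SJ^{1/2}\Gb\cdot\E_*\phi\,d\sigma=\frac{P\phi(1)}{A^2}+\frac{P'\phi_Z(1)}A-\frac PA\phi_\sigma(1)+\frac{\ep^2P}{4A^2}\int_0^1J\phi_{ZZ}\,d\sigma .
\]
Integrate in $Z$. The first two terms give $\langle\tr^*KP,\phi\rangle$. After an integration by parts in the last term, the other two give
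\[
\iint_{\sigma>1}\frac{\ep P}{A\sqrt\sigma}\,D_3\phi-\frac\ep{\sqrt2}\iint_{\sigma<1}\sigma\Big(\frac{PJ}{A^2}\Big)_ZD_2\phi .
\]
This functional has $j$-size $O\big(\ep\sqrt{\log S}\,\norm P_{\HH^{j+1}}\big)$.
\end{proof}

Since $KQ_*=1$, we have
\[
F^\flat(\eta_*)=\big(\A\Psi[Q_*]-\tr^*KQ_*\big)+\A\psi_1 .
\]
By Lemmas \ref{consistent} and \ref{ansatz}(iii), this has $k$-size $O(\delta)$. Its limit at infinity is zero, so \eqref{size} proves the proposition. \qed

\section{The Proof of Proposition \ref{invert}}\label{appC}

Let $\E_*'$ be the operator obtained by differentiating the coefficients in \eqref{Ea} with respect to the number $a$, at $a=a_*(Z)$. Then $\Lc=\A+\B\tr$, where
\begin{equation}\label{B}
\langle\B q,\phi\rangle:=\frac1c\iint q(Z)\big(\E_*'\psi_*\cdot\E_*\phi+\E_*\psi_*\cdot\E_*'\phi\big)\,d\sigma\,dZ .
\end{equation}
Both $\E_*\psi_*$ and $\E_*'\psi_*$ are bounded in $L^2\HH^k$. Hence $\B\colon H^j\to Y^j$ is uniformly bounded for $0\le j\le k$.

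\subsection{A uniform Korn inequality}

\begin{lemma}\label{korn}
We have $\norm\phi_0\lesssim\norm{\E_*\phi}_{L^2}$ for $\phi\in V$. The operator $\A\colon V^j\to Y^j$ has a uniformly bounded inverse for $0\le j\le k$.
\end{lemma}

\begin{proof}
By mollification we may assume that $\phi\in V^j$ for all $j$. Put $X:=\norm{\E_*\phi}_{L^2}$ and $W:=\phi_\sigma/J_*$. The first two components of \eqref{Ea} give
\begin{equation}\label{k1}
\norm{D_1\phi}_{L^2}+\norm{D_2\phi}_{L^2}\lesssim X .
\end{equation}
Expanding the square of the third component gives
\begin{equation}\label{k2}
\iint m\Big(\frac\sigma{\ep^2}W_\sigma^2+\frac{\ep^2}\sigma\phi_{ZZ}^2\Big)\lesssim X^2+\Big|\iint mW_\sigma\phi_{ZZ}\Big| .
\end{equation}
We integrate by parts in $\sigma$ in each phase, and then in $Z$. The axis contributes nothing, by Lemma \ref{trace}. We find
\[
\iint mW_\sigma\phi_{ZZ}=\iint mW_Z\phi_{\sigma Z}+(1-\mu)\int\phi_{\sigma Z}(1)\phi_Z(1)\,dZ .
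\]
Since $\norm{\sqrt m\,W_Z}_{L^2}\lesssim\norm\phi_0$, the first term is $O(X\norm\phi_0)$ by \eqref{k1}.

For the boundary term, let $\tilde\phi(\sigma,\nu)$ be the Fourier transform of $\phi$ in $Z$. With norms in $L^2(1,2)$, put
\[
x_1=|\nu|\norm{\tilde\phi_\sigma},\qquad x_2=|\nu|\norm{\tilde\phi},\qquad x_3=\ep^{-1}\norm{\tilde\phi_{\sigma\sigma}},\qquad x_4=\ep|\nu|x_2 .
\]
Then $\int x_i^2\,d\nu\lesssim\norm{D_i\phi}_{L^2}^2$. The inequality $|f(1)|^2\lesssim\norm f^2+\norm f\norm{f'}$ gives
\[
|\nu\tilde\phi_\sigma(1)|^2\,|\nu\tilde\phi(1)|^2\lesssim(x_1^2+\ep|\nu|x_1x_3)\,x_2(x_1+x_2)=x_1(x_1+x_2)(x_1x_2+x_3x_4).
\]
The square root of the right side is at most a constant times $(x_1+x_2)\sum_ix_i$. By Plancherel's theorem and \eqref{k1}, the boundary term is also $O(X\norm\phi_0)$.

It remains to pass from $W_\sigma$ to $\phi_{\sigma\sigma}=J_*W_\sigma+\chi''a_*W$. The last term is supported in $\frac12\le\sigma\le1$. There $W=-\int_\sigma^SW_\sigma$, so $\norm{W(\sigma)}_{L^2}^2$ is bounded by a constant times the left side of \eqref{k2}, as in Lemma \ref{trace}. Altogether $\norm\phi_0^2\lesssim X^2+X\norm\phi_0$, which is the first claim.

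The Lax--Milgram theorem now inverts $\A$ for $j=0$. The $Z$-derivatives of the coefficients of $\E_*$ obey the same bounds as the coefficients themselves. Difference quotients in $Z$ and induction give the result for $j\le k$.
\end{proof}

\subsection{The limit of $\B$}
Put
\[
K_1P:=-\frac1c\Big(\frac{2Q_*P}{A_*^3}+\frac{Q_*'P'}{A_*^2}\Big).
\]

\begin{lemma}\label{Blimit}
For $q\in L^2$ and $P\in H^2$ we have
\[
\Big|\langle\B q,\Psi[P]\rangle-\int qK_1P\,dZ\Big|\lesssim\delta\norm q_{L^2}\norm P_{H^2}.
\]
\end{lemma}

\begin{proof}
We estimate \eqref{B} using
\[
\iint|q||\mathbf f_1||\mathbf f_2|\lesssim\norm q_{L^2}\norm{\mathbf f_1}_{L^2\HH^k}\norm{\mathbf f_2}_{L^2},
\]
where $\mathbf f_1$ is the factor containing $\psi_*$. Within the stated error, we may therefore drop $\psi_1$ and all the terms listed in Lemma \ref{ansatz}(ii), both for $\Psi[Q_*]$ and for $\Psi[P]$. By \eqref{Ea}, what remains is
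\[
\frac1c\int q\,\frac{\partial}{\partial a}\Big|_{a=a_*}\Big(Q_*P\,\mathcal I_a(g_*,g_*)+Q_*'P'\int_1^S\frac{d\sigma}{(\sigma+a)^2}\Big)dZ .
\]
Here $g_*=g(\cdot,a_*)$ is held fixed in the differentiation, and
\[
\mathcal I_a(f_1,f_2):=\frac12\int_0^1s\,(\partial_s^2f_1)(\partial_s^2f_2)\,J\,d\sigma
\]
in the notation \eqref{sa}. The derivative of the outer integral is $-A_*^{-2}+O(S^{-2})$.

For the inner integral, write $g_a=g(\cdot,a)$ and $A=1+a$. Since $\partial_s^2g_a=-2A^{-2}$, every smooth $f$ with $f(0)=0$ satisfies
\[
\mathcal I_a(g_a,f)=A^{-2}\big(f(1)-Af_\sigma(1)\big).
\]
Thus $\mathcal I_a(g_a,g_a)=A^{-2}$ and $\mathcal I_a(g_a,\partial_ag_a)=0$. Differentiating the first identity and using the second gives $(\partial_a\mathcal I_a)(g_a,g_a)=-2A^{-3}$. This proves the lemma.
\end{proof}

\subsection{Reduction to the interface}
Put $\T:=\tr\A^{-1}\B$, which is uniformly bounded on $L^2(\R)$. The equation $\Lc\xi=f$ is equivalent to the system
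\begin{equation}\label{schur}
(1+\T)q=\tr\A^{-1}f,\qquad \xi=\A^{-1}(f-\B q),
\end{equation}
and any solution has $q=\tr\xi$.

We identify $\T$ by duality. Let $q,w\in L^2$ have norm one, and put $\zeta=\A^{-1}\B q$ and $P=K^{-1}w$. Then $\norm\zeta_0+\norm P_{H^2}\lesssim1$. Lemma \ref{consistent} with $j=0$, the symmetry of $\A$ and Lemma \ref{Blimit} give
\begin{align*}
\int w\,\T q\,dZ&=\langle\tr^*KP,\zeta\rangle=\langle\A\Psi[P],\zeta\rangle+O(\delta)\\
&=\langle\B q,\Psi[P]\rangle+O(\delta)=\int q\,K_1K^{-1}w\,dZ+O(\delta).
\end{align*}
Since $Q_*'=cA_*'$, the first order terms in $K+K_1$ cancel, and $K+K_1=A_*^{-1}\Hc$. Hence
\[
\norm{1+\T^*-A_*^{-1}\Hc K^{-1}}_{L^2\to L^2}\lesssim\delta .
\]
All these operators commute with the reflection in $Z$. By Lemma \ref{odelemma} and a Neumann series, $1+\T$ has a uniformly bounded inverse on $L^2_e$.

For $f\in Y^k_e$, the system \eqref{schur} thus has a unique even solution, and $\norm\xi_0\lesssim\norm f_{Y^0}$. For $1\le j\le k$, Lemmas \ref{korn} and \ref{trace} give
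\[
\norm\xi_j\lesssim\norm f_{Y^j}+\norm{\tr\xi}_{H^j}\lesssim\norm f_{Y^j}+\norm\xi_{j-1}.
\]
By induction, $\xi\in V^k_e$ and $\norm\xi_k\lesssim\norm f_{Y^k}$. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{BN} S. A. Banihashemi and H. Q. Nguyen, \emph{On large periodic traveling wave solutions to the free boundary Stokes and Navier--Stokes equations}, arXiv:2601.14085.

\bibitem{FHMV} T. E. Faver, H. J. Hupkes, R. M. H. Merks and J. van der Voort, \emph{Scaling relations for auxin waves}, arXiv:2203.02031.

\bibitem{FP} G. Friesecke and R. L. Pego, \emph{Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit}, Nonlinearity 12 (1999), 1601--1627.

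\bibitem{HW} K. R. Helfrich and J. A. Whitehead, \emph{Solitary waves on conduits of buoyant fluid in a more viscous fluid}, Geophys. Astrophys. Fluid Dyn. 51 (1990), 35--52.

\bibitem{JP} M. A. Johnson and W. R. Perkins, \emph{Modulational instability of viscous fluid conduit periodic waves}, SIAM J. Math. Anal. 52 (2020), 277--305.

\bibitem{LT} G. Leoni and I. Tice, \emph{Traveling wave solutions to the free boundary incompressible Navier--Stokes equations}, Comm. Pure Appl. Math. 76 (2023), 2474--2576.

\bibitem{LH} N. K. Lowman and M. A. Hoefer, \emph{Dispersive hydrodynamics in viscous fluid conduits}, Phys. Rev. E 88 (2013), 023016.

\bibitem{LHE} N. K. Lowman, M. A. Hoefer and G. A. El, \emph{Interactions of large amplitude solitary waves in viscous fluid conduits}, J. Fluid Mech. 750 (2014), 372--384.

\bibitem{Maiden} M. D. Maiden, N. K. Lowman, D. V. Anderson, M. E. Schubert and M. A. Hoefer, \emph{Observation of dispersive shock waves, solitons, and their interactions in viscous fluid conduits}, Phys. Rev. Lett. 116 (2016), 174501.

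\bibitem{MH} Y. Mao and M. A. Hoefer, \emph{Experimental investigations of linear and nonlinear periodic traveling waves in a viscous fluid conduit}, arXiv:2202.05905.

\bibitem{OC} P. Olson and U. Christensen, \emph{Solitary wave propagation in a fluid conduit within a viscous matrix}, J. Geophys. Res. 91 (1986), 6367--6374.

\bibitem{SSW} D. R. Scott, D. J. Stevenson and J. A. Whitehead, \emph{Observations of solitary waves in a viscously deformable pipe}, Nature 319 (1986), 759--761.

\bibitem{SW} G. Simpson and M. I. Weinstein, \emph{Asymptotic stability of ascending solitary magma waves}, SIAM J. Math. Anal. 40 (2008), 1337--1391.

\bibitem{ST} N. Stevenson and I. Tice, \emph{Gravity driven traveling bore wave solutions to the free boundary incompressible Navier--Stokes equations}, arXiv:2505.24562.

\bibitem{Toupin} R. A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational Mech. Anal. 18 (1965), 83--96.

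\bibitem{WH} J. A. Whitehead and K. R. Helfrich, \emph{Wave transport of deep mantle material}, Nature 336 (1988), 59--61.

\end{thebibliography}

\end{document}
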